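\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The maximum of even character sums]{An asymptotic formula for the distribution of the maximum of even character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how often the partial sums of an even Dirichlet character become large, among the characters to a prime modulus and among real characters. Previously, only the logarithm of this frequency was known asymptotically. We give an asymptotic formula for the frequency itself, uniformly in almost the whole conjectured range. We also show that, for nearly all even characters with a large maximum, the maximum agrees with the sum up to one third of the conductor, to an accuracy which is better than exponential in the size of the normalized maximum.
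\end{abstract}

\maketitle

\section{Introduction}

For a primitive character $\chi$ of conductor $q>1$, put
$$M(\chi):=\max_{x\le q}\Big|\sum_{n\le x}\chi(n)\Big|,\qquad m(\chi):=\frac{\pi M(\chi)}{e^{\gamma}\sqrt q},$$
where $\gamma$ is Euler's constant. The P\'olya--Vinogradov inequality states that $m(\chi)\ll\log q$. Under the generalized Riemann hypothesis, Montgomery and Vaughan \cite{MV77} replaced $\log q$ by $\log\log q$. For even characters, Granville and Soundararajan \cite{GS07} conjectured that $m(\chi)\le(1/\sqrt3+o(1))\log\log q$.

We consider two families $\F$ of even characters:
\begin{itemize}
\item[(C)] the even non-principal characters modulo a large prime $Q$;
\item[(R)] the real characters attached to the fundamental discriminants $1<d\le Q$.
\end{itemize}
The problem is to determine the distribution function
$$\Phi_\F(\tau):=\frac1{|\F|}\big|\{\chi\in\F: m(\chi)>\tau\}\big|.$$
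The study of the distribution of $M(\chi)$ was begun by Montgomery and Vaughan \cite{MV79} and continued by Bober and Goldmakher \cite{BG}. For family (C), Bober, Goldmakher, Granville and Koukoulopoulos \cite[Theorem 1.3]{BGGK} proved that
$$\exp\big(-c_1e^{\sqrt3\tau}/\tau\big)\le\Phi_\F(\tau)\ll\exp\big(-e^{\sqrt3\tau}/\tau^{c_2}\big)$$
for $1\le\tau\le(\log\log Q-1)/\sqrt3$. Lamzouri \cite{La} obtained bounds of this shape for family (R). The lower bounds come from the sum up to $q/3$, which is a multiple of $L(1,\overline\chi(\frac{\cdot}{3}))$, and computations in \cite{BGGK} suggested that they are close to the truth.

Very recently, Dong, Wang, Zhang and Zhao \cite{DWZZ} confirmed this on the logarithmic scale. They proved that $-\log\Phi_\F(\tau)\sim c\,e^{\sqrt3\tau}/\tau$, with an explicit $c$ for each family. They also showed that, for almost all characters in the tail, the normalized sum up to $q/3$ is within $o(1)$ of $m(\chi)$. For partial sums of trace functions, Lebreton \cite{Le} has likewise found the asymptotic behaviour of the logarithm of the distribution function, refining \cite{ABL}.

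An asymptotic formula for $\log\Phi_\F(\tau)$ leaves $\Phi_\F(\tau)$ undetermined up to a factor $\exp(o(e^{\sqrt3\tau}/\tau))$. In this paper we reduce that factor to $1+o(1)$.

\subsection{The asymptotic formula}
Let $\X$ be a random completely multiplicative function whose values at the primes are independent. In case (C), $\X(p)$ is uniform on the unit circle. In case (R), it equals $0$ with probability $1/(p+1)$, and each of $\pm1$ with probability $p/(2p+2)$. For $t\ge0$ define
$$K(t):=t\log\frac{\sqrt3}2+\sum_{p\ne3}\log\ex\Big(\Big|1-\frac{\X(p)}p\Big|^{-t}\Big).$$
For large $\tau$, the equation $K'(s)=\log(e^\gamma\tau)$ has a unique solution $s$, and $s\asymp e^{\sqrt3\tau}$ (see Lemma \ref{Saddle}).

\begin{thm}\label{Main}
Let $\F$ be family \textup{(C)} or \textup{(R)}. As $\tau\to\infty$, uniformly in the range $\sqrt3\,\tau\le\log\log Q-2\log\log\log Q$, we have
$$\Phi_\F(\tau)=\big(1+o(1)\big)\frac{\exp\big(K(s)-sK'(s)\big)}{s\sqrt{2\pi K''(s)}}.$$
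\end{thm}

A change in $\tau$ of size $\tau e^{-\sqrt3\tau}$ already alters this expression by a constant factor. We therefore need to know $m(\chi)$ to exponential accuracy, and the next theorem gives more than this.

\begin{thm}\label{Structure}
Fix $A\ge2$, and let $\tau\ge\tau_0(A)$ lie in the range of Theorem \ref{Main}. Among the $\chi\in\F$ with $m(\chi)>\tau$, all but a proportion $\exp(-e^{\tau/2})$ satisfy
$$M(\chi)=\Big|\sum_{n\le q/3}\chi(n)\Big|+O_A\big(e^{-A\tau}\sqrt q\big).$$
For these characters, every point at which the maximum is attained lies within $q\exp(-c\tau^2/\log\tau)$ of $q/3$ or $2q/3$, where $c>0$ is absolute.
\end{thm}

\begin{rem}
The range of $\tau$ reaches the conjectured maximum to first order, but it is shorter than the range in \cite{BGGK} by a triple logarithm. Odd characters, which are also studied in \cite{BGGK,DWZZ}, are not treated here.
\end{rem}

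\subsection{An extremal problem for sine series}
Let $P^+(n)$ be the largest prime factor of $n$, and $\|x\|$ the distance from $x$ to $\mathbb Z$. Put $d(\alpha):=\min(\|\alpha-1/3\|,\|\alpha+1/3\|)$ and
$$U_y(\alpha,f):=\sum_{P^+(n)\le y}\frac{f(n)\sin(2\pi n\alpha)}n,\qquad D_y(\beta):=\sum_{P^+(n)\le y}\frac{\min(1,n\beta)}n.$$
For $\alpha=1/3$ and $f=(\frac\cdot3)$, the first sum equals
$$G_y:=\frac{\sqrt3}2\prod_{p\le y,\ p\ne3}\Big(1-\frac1p\Big)^{-1}\sim\frac{e^\gamma}{\sqrt3}\log y.$$
That this choice is extremal to first order goes back to \cite{GS07}. We need an almost exact form of this fact, which also measures the loss away from $\pm1/3$.

\begin{thm}\label{Extremal}
There is an absolute constant $c>0$ such that, for all large $y$, all real $\alpha$ and all completely multiplicative $f$ with $|f|\le1$,
$$|U_y(\alpha,f)|\le G_y-cD_y(d(\alpha))+\exp\big(-\tfrac12\log^2y\big).$$
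\end{thm}

Section \ref{Key} states three propositions and deduces Theorems \ref{Main} and \ref{Structure} from them. Theorem \ref{Extremal} is proved in Section \ref{ExtSec}. Section \ref{ModelSec} deals with the random model and the distribution at $1/3$. Section \ref{CompSec} compares the other points with $1/3$, and Section \ref{TailSec} removes the large primes.

\section{Proof of Theorems \ref{Main} and \ref{Structure}: The principal steps}\label{Key}

Fix $A\ge2$ and let $\tau$ be large. Constants may depend on $A$, except in Section \ref{ExtSec}, and $c,C$ denote positive constants which may change from line to line. Set
$$V=e^\gamma\tau,\quad Y=s^{8A+16},\quad\theta=\frac{\log\log s}{\log s},\quad\cP=\frac{e^{K(s)}}{V^s},\quad\Sigma^2=s^2K''(s).$$
Lemma \ref{Saddle} and the range of $\tau$ give
\begin{equation}\label{Sizes}
\log s=\sqrt3\tau+O(1),\quad\Sigma^2\asymp\frac s{\log s},\quad\log\cP\ll\frac s{\log s},\quad s\log^2s\ll\log Q.
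\end{equation}

Let $\psi$ be completely multiplicative, with $\psi(3)=1$ and $\psi(p)=(\frac p3)$ for $p\neq3$. Put $a_n(\alpha)=\psi(n)\sin(2\pi n\alpha)$. For completely multiplicative $f$ with $|f|\le1$, write
$$S(\alpha):=\sum_{P^+(n)\le Y}\frac{f(n)a_n(\alpha)}n,\qquad L:=S(1/3)=\frac{\sqrt3}2\prod_{p\le Y,\ p\ne3}\Big(1-\frac{f(p)}p\Big)^{-1}.$$
The symbols $\pr_\F,\ex_\F$ refer to $f=\overline\chi\psi$ with $\chi$ uniform in $\F$, while $\pr,\ex$ refer to $f=\X$.

\begin{pro}\label{Tail}
For all but a proportion $e^{-s}$ of the $\chi\in\F$, we have
$$\frac\pi{\sqrt q}\Big|\sum_{n\le\alpha q}\chi(n)\Big|=|S(\alpha)|+O(s^{-A})\qquad\text{for all }\alpha\in[0,1].$$
\end{pro}

\begin{pro}\label{Third}
Uniformly for $|V'-V|\le1/s$, we have $\pr_\F(|L|>V')\sim\cP/(\Sigma\sqrt{2\pi})$.
\end{pro}

The main step is the following.

\begin{pro}\label{Compare}
Let $\alpha\in[0,1/2]$ and $T=|\alpha-1/3|^\theta$.
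\begin{itemize}
\item[(a)] If $T\ge s^{-1/10}$, then $\pr_\F\big(|S(\alpha)|>V-1/s\big)\le\cP\exp(-s^{2/3})$.
\item[(b)] If $T<s^{-1/10}$, then $\pr_\F\big(|S(\alpha)|>\max(V-1/s,|L|+s^{-A})\big)\le\cP\exp(-s^{2/3})$.
\end{itemize}
\end{pro}

Part (a) combines Theorem \ref{Extremal} for the small primes with positivity of moments for the others. For part (b) we weight the model by $|L|^s$. Under this weight, $L-S(\alpha)$ is concentrated around a value whose real part is positive, again by Theorem \ref{Extremal}.

We shall often use the standard bound
\begin{equation}\label{Rankin}
\sum_{P^+(n)\le x}n^{-1+1/\log x}\ll\log x\qquad(x\ge10).
\end{equation}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Structure}]
Let $J=\lceil Y^{(A+1)\log s}\rceil$ and $\mathcal A=J^{-1}\mathbb Z\cap[0,1/2]$. We have $S(1-\alpha)=-S(\alpha)$, and \eqref{Rankin} gives $S(\alpha)-S(\alpha')\ll s^{-A}$ whenever $|\alpha-\alpha'|\le1/J$. Let $\mathcal E$ be the union of the exceptional set in Proposition \ref{Tail} and the events in Proposition \ref{Compare} for all points of $\mathcal A$. By \eqref{Sizes},
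$$\pr_\F(\mathcal E)\le e^{-s}+J\cP\exp(-s^{2/3})\le\cP e^{-\sqrt s}.$$

Suppose that $\chi\notin\mathcal E$, that $m(\chi)>\tau$, and that the maximum is attained at $\alpha q$. Choose $\alpha'\in\mathcal A$ within $1/J$ of $\alpha$ or of $1-\alpha$. Then $|S(\alpha')|=e^\gamma m(\chi)+O(s^{-A})>V-1/s$. Since $\chi\notin\mathcal E$, it follows that
$$|\alpha'-1/3|<\exp\Big(-\frac{\log^2s}{10\log\log s}\Big)\qquad\text{and}\qquad e^\gamma m(\chi)\le|L|+O(s^{-A}).$$
In the other direction, Proposition \ref{Tail} at $\alpha=1/3$ gives $e^\gamma m(\chi)\ge|L|-O(s^{-A})$ for every $\chi\notin\mathcal E$. Hence
$$\pr_\F(|L|>V+1/s)-\pr_\F(\mathcal E)\le\Phi_\F(\tau)\le\pr_\F(|L|>V-1/s)+\pr_\F(\mathcal E),$$
and Proposition \ref{Third} yields Theorem \ref{Main}. Finally, $\pr_\F(\mathcal E)/\Phi_\F(\tau)\ll\sqrt s\,e^{-\sqrt s}$, which completes the proof of Theorem \ref{Structure}.
\end{proof}

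\section{Sine series over smooth numbers: Proof of Theorem \ref{Extremal}}\label{ExtSec}

Let $\Psi(x,y)$ count the $n\le x$ with $P^+(n)\le y$, and let $\rho$ be Dickman's function. Hildebrand \cite[Theorems 1 and 3]{Hi} proved that, as $y\to\infty$,
\begin{equation}\label{Hild}
\Psi(x,y)\sim x\rho(u),\qquad\Psi(x+x/z,y)-\Psi(x,y)\sim\frac xz\rho(u),
\end{equation}
uniformly for $x=y^u$ with $1\le u\le(\log y)^4$, and $1\le z\le y^{5/12}$. As $u\to\infty$ we have \cite[Chapter III.5]{Te}
\begin{equation}\label{Rho}
-\rho'(u)/\rho(u)\sim\log u,\qquad\log\rho(u)\sim-u\log u.
\end{equation}
We also use \cite[Lemma 3.4(a)]{BGGK}. With $e(x)=e^{2\pi ix}$, it states that for $y\ge10$ and all real $\alpha$,
\begin{equation}\label{Smooth}
\sum_{P^+(n)\le y}\frac{e(n\alpha)}n=\sum_{P^+(n)\le y,\ n\le1/\|\alpha\|}\frac1n+O(1).
\end{equation}

We retain cancellation only among the powers of $2$. (Arguments which isolate one prime, and which fix the values at the small primes, also appear in \cite{DWZZ}.) Put $\zeta=f(2)$ and
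$$g(x):=\Big|\sum_{j\ge0}(\zeta/2)^j\sin(2\pi2^jx)\Big|.$$
This function is even and $1$-periodic. Uniformly for $|\zeta|\le1$, it satisfies
$$g(x)-g(x')\ll|x-x'|^{1/2},\quad g(0)=0,\quad g(1/3)\le\sqrt3,\quad\int_0^1g^2\le\frac23.$$
In this section $m$ runs over the odd integers with $P^+(m)\le y$. Then
\begin{equation}\label{Majorant}
|U_y(\alpha,f)|\le\sum_m\frac{g(m\alpha)}m,\qquad G_y=\sqrt3\sum_{3\nmid m}\frac1m=\frac2{\sqrt3}\sum_m\frac1m.
\end{equation}

\begin{lem}\label{Rational}
Let $\nu_b$ be the law of $k/b$ modulo $1$, where $k$ is uniform among the odd residues modulo $2b$. If $b\ne3$, then $I_b:=\int g^2\,d\nu_b\le10/9$.
\end{lem}

\begin{proof}
Direct calculation gives $I_1=I_2=0$ and $I_4=1$. Moreover $g(1/2)=0$ and
$$g(1/6)=\frac{\sqrt3}2\Big|\frac{2+2\zeta}{2+\zeta}\Big|\le\frac2{\sqrt3},$$
so that $I_6\le8/9$.

Next let $b=b'$ or $2b'$, with $b'\ge5$ odd. Let $v\ge2$ be the least positive integer with $2^v\equiv\pm1\pmod{b'}$. In $L^2(\nu_b)$ the functions $\sin(2\pi2^jx)$ have squared norm $1/2$, and those of indices $i,j$ are orthogonal unless $v\mid i-j$. Therefore
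$$I_b\le\frac12\sum_{v\mid i-j}2^{-i-j}=\frac23\Big(1+\frac2{2^v-1}\Big)\le\frac{10}9.$$

Finally, if $4\mid b$ and $b>4$, then $\nu_b$ is invariant under $x\mapsto x+1/2$, so the term $j=0$ is orthogonal to the others. Doubling sends $\nu_b$ to $\nu_{b/2}$. Thus $I_b=1/2+I_{b/2}/4$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Extremal}]
Write $d(\alpha)=1/N=y^{-u}$. We always have $|U_y(\alpha,f)|\le G_y+O(D_y(1/N))$. If $u>\log^2y$, then $D_y(1/N)\ll e^{-u}\log y$ by \eqref{Rankin}, and the result follows. We divide the remaining range at a large absolute constant $u_0$.

\emph{Case 1: $u_0\le u\le\log^2y$.} Put $g^*(x)=\max(g(1/3+x),g(1/3-x))$. By Cauchy--Schwarz, $\int_0^1g^*\le2/\sqrt3$ and $\int_0^1g\le\sqrt{2/3}$. From \eqref{Majorant},
\begin{equation}\label{Diff}
|U_y(\alpha,f)|-G_y\le\sum_{3\nmid m}\frac{g^*(m/N)-\sqrt3}m+\sum_{3\mid m}\frac{g(m/N)}m.
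\end{equation}
Let $H=\log y\int_u^\infty\rho$. By \eqref{Rho} we have $H\gg\rho(u)\log y/\log u$, and so $\rho(u)=o(H)$.

For $m\le N$, each numerator in \eqref{Diff} is at most $C(m/N)^{1/2}$. By \eqref{Hild} and \eqref{Rho}, we have $\Psi(x,y)\ll x\rho(u)(N/x)^{1/4}$ for $1\le x\le N$. These $m$ therefore contribute at most $O(\rho(u))$.

The $m>Ny^{1/4}$ contribute $O(u^{-1/8}H)$. Here we use \eqref{Hild} and the bound $\rho(v+1/4)\le u^{-1/8}\rho(v)$ for $v\ge u$. The terms with $m>y^{\log^3y}$ are negligible by \eqref{Rankin}.

Cut the remaining range into intervals of length $N/\lfloor\log y\rfloor$. In each of them, apply \eqref{Hild} to the smooth multiples of $1$, $2$, $3$ and $6$. Near $x$, the integers in the two sums of \eqref{Diff} have densities asymptotic to $\frac13\rho(\log x/\log y)$ and $\frac16\rho(\log x/\log y)$. On $[kN,(k+1)N]$, the weight $\rho(\log x/\log y)/x$ varies by a factor $1+O(1/k)$. Hence this range contributes
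$$(\kappa+o(1))\log y\int_u^{u+1/4}\rho+O(\rho(u)),$$
where
$$\kappa=\frac13\int_0^1(g^*-\sqrt3)+\frac16\int_0^1g\le-\frac1{3\sqrt3}+\frac16\sqrt{\frac23}<-\frac1{20}.$$
For $u_0$ and $y$ large, \eqref{Diff} is thus at most $-H/30$. The same estimates show that $D_y(1/N)\ll H$, which settles this case.

\emph{Case 2: $u\le u_0$.} Since $D_y\le\sqrt3G_y$, it suffices to show that $|U_y(\alpha,f)|\le(1-c)G_y$. Suppose instead that $\liminf|U_y(\alpha,f)|/G_y\ge1$ along a sequence of triples $(y,\alpha,f)$ with $y\to\infty$. After passing to a subsequence, $\zeta$ converges, $\alpha$ converges modulo $1$, and the limit
$$\lambda(h):=\lim\ \Big(\sum_{P^+(n)\le y}\frac1n\Big)^{-1}\sum_{P^+(n)\le y,\ n\le1/\|h\alpha\|}\frac1n$$
exists for every integer $h$.

Multiplying the cutoff by a constant does not change this limit. Hence $\lambda(h\pm h')\ge\min(\lambda(h),\lambda(h'))$, and so $\{h:\lambda(h)>0\}=b\mathbb Z$ for some $b\ge0$. If $b\ge1$, then $\|b\alpha\|\to0$, and $\lambda(jb)=\lambda(b)=:\lambda$ for all $j\ne0$. The limit of $\alpha$ then has exact denominator $b$. If $b=0$, put $\lambda=0$.

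By \eqref{Smooth}, the law of $m\alpha$ modulo $1$, with weights proportional to $1/m$, converges weakly to the measure with Fourier coefficients $2\lambda(h)-\lambda(2h)$. This measure is $(1-\lambda)\,dx+\lambda\nu_b$. So \eqref{Majorant} implies, for the limiting $g$, that
$$\frac2{\sqrt3}\le(1-\lambda)\sqrt{\frac23}+\lambda\int g\,d\nu_b.$$
For $b\ne3$ this contradicts Lemma \ref{Rational}. For $b=3$ the integral is at most $2/\sqrt3$, which forces $\lambda=1$. But in that case $\|3\alpha\|=3d(\alpha)\ge y^{-u_0}$, and \eqref{Hild} gives $\lambda<1$.
\end{proof}

\section{The random model and its tilts: Proof of Proposition \ref{Third}}\label{ModelSec}

\subsection{The tilted measures}
Let $h_p(z)=-\log|1-z/p|$. For $t\ge0$, let $\pr_t$ be the product measure obtained by weighting the law of each $\X(p)$, $p\ne3$, by $\exp(th_p(\X(p)))$ and normalizing. We write $\ex_t$ for its expectation, $\|\cdot\|_{r,t}$ for its $L^r$ norm, and $\|\cdot\|_r=\|\cdot\|_{r,0}$.

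On the support of $\X(p)$ we have $h_p(1)-h_p(z)\asymp|1-z|^2/p$. For $t\ge1$ and $p\ne3$, put $\sigma_p=\min(1,\sqrt{p/t})$. Then
\begin{equation}\label{Tilt}
\ex\,e^{t(h_p(\X(p))-h_p(1))}\gg\sigma_p,\qquad\pr_t(|1-\X(p)|>v\sigma_p)\ll e^{-cv^2}\quad(v\ge0).
\end{equation}
In case (C) this follows by comparison with a Gaussian integral, and in case (R) from $\pr(\X(p)=1)\ge1/3$.

If $t\ll p$, the tilted density is $1+O(t/p)$. Since $\ex\X(p)=0$, Taylor's formula gives
\begin{equation}\label{Large}
\ex_t\big|1-\X(p)p^{-\sigma}\big|^{-r}=1+O\big(|r|(|r|+t)p^{-2\sigma}\big)
\end{equation}
for $3/4\le\sigma\le1$, $t\ll p$, and complex $r$ with $1\le|r|\ll p^\sigma$.

\begin{lem}\label{Saddle}
For $t\ge3$ we have $K''(t)\asymp1/(t\log t)$,
$$K'(t)=\log\Big(\frac{e^\gamma\log t}{\sqrt3}\Big)+O\Big(\frac1{\log t}\Big),\qquad\text{and}\qquad 0\le tK'(t)-K(t)\ll\frac t{\log t}.$$
\end{lem}

\begin{proof}
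The quantities $K'(t)-\log(\sqrt3/2)$ and $K''(t)$ are the sums over $p\ne3$ of the means and the variances of $h_p(\X(p))$ under $\pr_t$. For $p\le t$, \eqref{Tilt} shows that the $j$-th moment of $h_p(1)-h_p(\X(p))$ is $O_j(t^{-j})$. For $p>t$, the mean is $O(t/p^2)$ and the variance is $\asymp p^{-2}$. The first two claims follow from the estimates of Chebyshev and Mertens. The last follows from $tK'(t)-K(t)=\int_0^tvK''(v)\,dv$.
\end{proof}

We next record the Hardy--Littlewood majorant principle for these measures.

\begin{lem}\label{Positive}
If $r\ge2$ is an even integer, $t\ge0$, and $|b_n|\le b_n'$ with $\sum b_n'<\infty$, then $\|\sum b_n\X(n)\|_{r,t}\le\|\sum b_n'\X(n)\|_{r,t}$.
\end{lem}

\begin{proof}
On expanding the $r$-th power, it suffices to know that $\ex_t\big(\X(p)^a\overline{\X(p)}{}^{b}\big)\ge0$. In case (C) this holds because $(1-z/p)^{-t/2}$ has non-negative Taylor coefficients. In case (R) it holds because $\pr_t(\X(p)=1)\ge\pr_t(\X(p)=-1)$.
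\end{proof}

\subsection{From the model to the family}
Both families satisfy
\begin{equation}\label{Orth}
\ex_\F\big(f(m)\overline{f(n)}\big)=\ex\big(\X(m)\overline{\X(n)}\big)+O\big(\min(1,mnQ^{-1/2})\big).
\end{equation}
In case (C) this is orthogonality. In case (R) it is the usual count of fundamental discriminants in residue classes (see \cite{GS03}). The twist by $\psi$ has no effect, since the main term vanishes unless $mn$ is a square.

\begin{lem}\label{Transfer}
Let $F$ be the product of $|L|^z$, where $z=O(s)$ is complex, and of $O(s)$ factors of the form $\sum_{P^+(n)\le Y}c_nf(k_n)/n$ or their conjugates, where $c_n\ll1$ and $k_n\mid n$. Then $\ex_\F F=\ex F+O(e^{-cs\log s})$.
\end{lem}

\begin{proof}
Expand $F=\sum c(m,n)f(m)\overline{f(n)}$, using the binomial series for the Euler factors of $|L|^z$. Put $\eta=1/\log Y$. By \eqref{Rankin} we have $\sum|c(m,n)|(mn)^\eta\le(\log Y)^{O(s)}$. The error in \eqref{Orth} is $O((mn)^\eta Q^{-\eta/2})$, and $\eta\log Q\gg s\log s$ by \eqref{Sizes}.
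\end{proof}

The saddle point argument that follows is of the kind used for $L(1,\chi_d)$ in \cite{GS03}.

\begin{proof}[Proof of Proposition \ref{Third}]
Let $\xi_p=s\big(h_p(\X(p))-\ex_sh_p(\X(p))\big)$ and $\xi=\sum_{p\ne3}\xi_p$. Under $\pr_s$, the variable $\xi$ has variance $\Sigma^2$, and $\sum\ex_s|\xi_p|^3\ll s/\log s=o(\Sigma^3)$. By Lyapunov's theorem, $\xi/\Sigma$ tends to a standard Gaussian.

Fix $B\ge1$. If $C$ is large and $p>CBs$, then $B|\xi_p|\le1/10$. These primes give $|\ex_se^{it\xi}|\le\exp(-c_Bt^2\Sigma^2)$ for $|t|\le B$. Let $\phi$ be continuous and integrable, with Fourier transform supported in $[-B,B]$. Fourier inversion and dominated convergence show that
$$\Sigma\sqrt{2\pi}\ \ex_s\phi(\xi)\to\int\phi.$$
Since $K'(s)=\log V$, Lemma \ref{Transfer} and \eqref{Large} (for $p>Y$) give
$$\ex_\F(|L|/V)^{s(1+it)}=\cP\big(\ex_se^{it\xi}+O_B(1/s)\big)\qquad(|t|\le B).$$
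Writing $\xi'=s\log(|L|/V)$, we deduce that
$$\ex_\F\big(e^{\xi'}\phi(\xi')\big)=\frac{\cP}{\Sigma\sqrt{2\pi}}\Big(\int\phi+o(1)\Big).$$

The event $|L|>V'$ is the event $\xi'>s\log(V'/V)$, and $s\log(V'/V)=o(1)$. For each $\varepsilon>0$ there are functions $\phi_\pm$ of the above type with $\int\phi_\pm=1+O(\varepsilon)$ and
$$\phi_-(x)\le e^{-x}\mathbf 1_{x>\varepsilon}\le e^{-x}\mathbf 1_{x>-\varepsilon}\le\phi_+(x)$$
(see \cite{GV}). We apply the last formula to $\phi_\pm$ and let $\varepsilon\to0$.
\end{proof}

\section{Comparison with the point $1/3$: Proof of Proposition \ref{Compare}}\label{CompSec}

In this section $y=\sqrt s$, and $\sigma_p$ is taken with $t=s$. The letter $m$ runs over the integers with all prime factors in $(y,Y]$. If $N=s^u$ and $s^{-A-1}\le N^{-\theta}\le s^{-1/10}$, then $u\asymp\log s/\log\log s$. So \eqref{Rho} gives, for fixed $k>0$,
\begin{equation}\label{RhoT}
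\rho\big((k+o(1))u\big)=N^{-k\theta}s^{o(1)}.
\end{equation}

\subsection{Points far from $1/3$}

\begin{proof}[Proof of part \textup{(a)}]
As $D_y$ is increasing, \eqref{Hild} and \eqref{RhoT} give $D_y(d(\alpha))\ge s^{-1/5-o(1)}$. In the model,
$$S(\alpha)=\sum_m\frac{\X(m)\psi(m)}m\,U_y(m\alpha,\X\psi).$$
By Theorem \ref{Extremal}, the last factor is at most $(1+1/s)G_y$ in modulus for every $m$. For $m=1$ it is at most $(1-\delta)G_y$, where $\delta=s^{-1/4}$. Let $R=\sum_m\X(m)/m$, and let $r$ be the even integer in $[s,s+2)$. Conditioning on the primes up to $y$ and applying Lemma \ref{Positive}, we get
$$\|S(\alpha)\|_r\le(1+1/s)G_y\|R-\delta\|_r\le(1+1/s)G_y\big((1-\delta)\|R\|_r+\delta\|R-1\|_r\big).$$

Bounding the primes up to $s$ trivially and using \eqref{Large} for the others, we find that $\|R\|_{3r/2}\le2+o(1)$. The coefficients of $R-1$ are majorized by those of $\frac23R^{3/2}$. Hence
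$$\|R-1\|_r\le\tfrac23\cdot2^{3/2}+o(1)<1.89.$$
On the other hand, $G_y\|R\|_r\ge\|L\|_s\sim V\sim2G_y$ by \eqref{Sizes}. It follows that
$$\|S(\alpha)\|_r\le(1+1/s)(1-\delta/20)G_y\|R\|_r.$$

The first bound in \eqref{Tilt}, applied to the primes up to $y$, gives
$$G_y^r\,\ex|R|^r\le e^{O(\sqrt s)}\,\ex|L|^r\le e^{K(s)+O(\sqrt s)}.$$
By Lemma \ref{Transfer} we conclude that $\ex_\F|S(\alpha)|^r\le\exp(K(s)-s^{3/4}/30)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Concentration under the tilted measure}
Let $n_3$ be the largest power of $3$ dividing $n$, and put $w(n)=\ex_s\X(n/n_3)$. This function is multiplicative, with values in $[0,1]$. On the support of $\X(p)$ we have $1-\re z^a\le a^2|1-z|^2$, so \eqref{Tilt} implies
\begin{equation}\label{W}
1-w(n)\ll\sum_{p^a\|n}a^2p/s.
\end{equation}

\begin{lem}\label{Conc}
Let $s^{-A-1}\le T\le1$ and $c_n\ll\min(1,Tn^\theta)$. Put
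$$Z=\sum_{P^+(n)\le Y}\frac{c_nf(n)}n,\qquad Z_0=\sum_{P^+(n)\le Y}\frac{c_nw(n)f(n_3)}n.$$
Then $\pr_\F(|Z|>s^{1/100}T)\le e^{-s}$, and
$$\pr_\F\big(|L|>V-s^{-1/12}\text{ and }|Z-Z_0|>3s^{-1/40}T\big)\le\cP\exp(-s^{9/10}).$$
\end{lem}

\begin{proof}
Let $t\in\{0,s\}$, let $r\le s$ be even, and put $s_1=s\log^3s$. We have
$$\sum_{p\le s_1}p^{\theta-1}\ll\frac{\log s}{\log\log s},\qquad s\sum_{p>s_1}p^{2\theta-2}\ll1.$$
We apply Lemma \ref{Positive}, then bound the primes up to $s_1$ trivially and the others by \eqref{Large}. This gives
\begin{equation}\label{Norm}
\|Z\|_{r,t}\ll T\Big\|\prod_{p\le Y}\big(1-\X(p)p^{\theta-1}\big)^{-1}\Big\|_{r,t}\le Ts^{o(1)}.
\end{equation}
Take $t=0$ and $r=400s/\log s+O(1)$, so that $T^{-r}=e^{O(s)}$. The first assertion now follows from Lemma \ref{Transfer} and Markov's inequality.

For the second assertion we work under $\pr_s$, where $Z_0=\ex_s(Z\mid\X(3))$. We reveal $\X(3)$ first, and then the other $\X(p)$ in increasing order. This writes $Z-Z_0$ as a sum of martingale differences
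$$M_p=\sum_{a\ge1}\frac{\X(p)^a-w(p^a)}{p^a}Z_{p,a}\qquad(p\le Y,\ p\ne3).$$
Here $Z_{p,a}$ is the conditional expectation, given the past, of $\sum_{p\nmid n,\,P^+(n)\le Y}c_{p^an}\X(n)/n$. As in \eqref{Norm}, we have $\|Z_{p,a}\|_{r,s}\le p^{a\theta}Ts^{o(1)}$.

Put $v_p=\sigma_p\sum_{a\ge1}ap^{-a}|Z_{p,a}|$ and $W=\sum_pv_p^2$. Since $Y^\theta=s^{o(1)}$, Minkowski's inequality gives
$$\|W\|_{r/2,s}\le T^2s^{o(1)}\sum_p\sigma_p^2/p^2\le T^2s^{-1+o(1)}.$$
Taking $r=s+O(1)$, we obtain $\pr_s(W>T^2s^{-0.99})\le e^{-s}$.

By \eqref{Tilt} and the inequality $|z^a-1|\le a|z-1|$, the variable $M_p$ is conditionally sub-Gaussian with parameter $O(v_p)$. Thus
$$\ex_s\exp\big(x\re(Z-Z_0)-Cx^2W\big)\le1\qquad\text{for all real }x,$$
and likewise for the imaginary part. Optimizing in $x$, we find that
$$\pr_s\big(|Z-Z_0|>s^{-1/40}T\big)\le e^{-s}+4\exp(-cs^{0.94}).$$

Let $\ell=s^{0.93}+O(1)$ be even. Since $Z-Z_0\ll\log s$ always, we get $\ex_s|Z-Z_0|^\ell\le2(s^{-1/40}T)^\ell$. Lemma \ref{Transfer} then gives
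$$\ex_\F\big(|L|^s|Z-Z_0|^\ell\big)\ll e^{K(s)}(s^{-1/40}T)^\ell.$$
By Markov's inequality, the probability in question is $\ll\cP\exp(s^{11/12})3^{-\ell}$, which suffices.
\end{proof}

\subsection{Points close to $1/3$}
We apply Lemma \ref{Conc} with $c_n=a_n(1/3)-a_n(\alpha)$. For this choice, denote $Z$ and $Z_0$ by $\Delta$ and $\Delta_0$, so that $S(\alpha)=L-\Delta$.

\begin{lem}\label{Mean}
If $T=|\alpha-1/3|^\theta$ lies in $[s^{-A-1},s^{-1/10}]$, then $\re\Delta_0\ge Ts^{-o(1)}$, uniformly for $|f(3)|\le1$.
\end{lem}

\begin{proof}
Put $N=1/|\alpha-1/3|=s^u$, $f_0(n)=\psi(n)f(n_3)$ and $\varepsilon=\exp(-\frac12\log^2y)$. Note that $U_y(\pm1/3,f_0)=\pm G_y$. We claim that, for all real $x$,
\begin{equation}\label{Real}
G_y-\re U_y(x,f_0)\ge cD_y(\|x-1/3\|)-\varepsilon.
\end{equation}
If $d(x)=\|x-1/3\|$, this follows at once from Theorem \ref{Extremal}. Otherwise we also have $\re U_y(x,f_0)\le-G_y+CD_y(d(x))$. A suitable convex combination of this bound and Theorem \ref{Extremal} gives $\re U_y(x,f_0)\le(1-c)G_y+\varepsilon$, which implies \eqref{Real}.

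Since $\psi(m)m\equiv1\pmod3$, we may write $\Delta_0=\sum_mw(m)\delta_m/m$, where
$$\delta_m=\sum_{P^+(l)\le y}\frac{w(l)f(l_3)}l\big(a_l(1/3)-a_l(\psi(m)m\alpha)\big).$$
Moreover, $\|\psi(m)m\alpha-1/3\|=\|m/N\|$. By \eqref{W} we have $w(l)=1+O(s^{-1/3})$ for $l\le\exp(\log^3y)$. The larger $l$ contribute $O(\varepsilon)$ by \eqref{Rankin}. Replacing $w(l)$ by $1$ therefore changes $\delta_m$ by $O(s^{-1/3}D_y(\|m/N\|)+\varepsilon)$. So \eqref{Real} yields
$$\re\delta_m\ge cD_y(\|m/N\|)-O(\varepsilon)\qquad\text{for every }m.$$

We now expand $D_y$ as a sum over $l$, and keep only the terms with $N/4<lm\le N/2$ and $P^+(m)\le s_2:=s/\log^3s$. Such an $m$ has at most $2u\ll\log s$ prime factors, counted with multiplicity. Hence $w(m)\ge1/2$ by \eqref{W}, and
$$\re\Delta_0\ge\frac cN\big(\Psi(N/2,s_2)-\Psi(N/4,s_2)\big)-O(\varepsilon).$$
The lemma follows from \eqref{Hild} and \eqref{RhoT}.
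\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
If $T\le s^{-A-1}$, then the first assertion of Lemma \ref{Conc}, with $s^{-A-1}$ in place of $T$, gives $|\Delta|\le s^{-A}$ outside a proportion $e^{-s}$. This suffices.

Now let $T>s^{-A-1}$. We apply Lemma \ref{Conc} to $\Delta$, and also to $Z=L$ with $1$ in place of $T$. In the second application, $Z_0$ is a real constant $L_0\ge\sqrt3/2$. The exceptional events have total probability $O(\cP\exp(-s^{9/10}))$. Outside them, suppose that $|S(\alpha)|>V-1/s$. Then $|\Delta|\le s^{1/100}T\le s^{-0.09}$, so $|L|>V-s^{-1/12}$. Together with Lemma \ref{Mean}, this gives
$$|L-L_0|\le3s^{-1/40},\qquad\re\Delta\ge\re\Delta_0-3s^{-1/40}T\ge s^{-1/200}T.$$
Therefore
$$|S(\alpha)|^2-|L|^2=|\Delta|^2-2\re(\overline L\Delta)\le T\big(s^{-0.08}-\sqrt3\,s^{-0.005}+6s^{-0.015}\big)<0,$$
so the event in (b) does not occur.
\end{proof}

\section{Removing the large primes: Proof of Proposition \ref{Tail}}\label{TailSec}

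We may discard the characters with $q\le\sqrt Q$, which form a proportion $O(Q^{-1/2})$. For the others, P\'olya's expansion \cite[(9.19)]{MV07} gives
$$\frac\pi{\sqrt q}\Big|\sum_{n\le\alpha q}\chi(n)\Big|=\Big|\sum_{n\le Q^{2/3}}\frac{f(n)a_n(\alpha)}n\Big|+O(Q^{-1/7}).$$
By \eqref{Rankin} and \eqref{Sizes}, the terms of $S(\alpha)$ with $n>Q^{2/3}$ contribute $O(s^{-A})$. It remains to treat the $n$ with $P^+(n)>Y$. We use dyadic blocks, discretization and high moments, as in \cite{BGGK} and \cite[Section 6]{ABL}.

For $N=2^jY\le Q^{2/3}$ with $j\ge0$, put
$$B_N(\alpha)=\sum_{\substack{N<n\le\min(2N,Q^{2/3})\\P^+(n)>Y}}\frac{f(n)a_n(\alpha)}n,\qquad\varepsilon_N=\frac{s^{-A}}{\log^2N}.$$
Then $B_N'(\alpha)\ll N$, $\varepsilon_N\ge1/N$ and $\sum_N\varepsilon_N\ll s^{-A}$. It suffices to bound the probability that $\max_\alpha|B_N(\alpha)|>2\varepsilon_N$ for some $N$.

Suppose first that $N\le Q^{1/10000}$. Let
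$$r=\Big\lfloor\min\Big(s,\frac{\log Q}{20\log2N}\Big)\Big\rfloor,\qquad\eta=\frac1{8\log r}.$$
Then $r\ge499$ and $r\eta\ge6$. Each $n$ in the block exceeds $N$ and has a prime factor greater than $Y$. So Lemma \ref{Positive} gives
\begin{align*}
\|B_N(\alpha)\|_{2r}&\le N^{-\eta}Y^{-1/8}\Big\|\prod_{p\le Y}\Big(1-\frac{\X(p)}{p^{1-\eta}}\Big)^{-1}\prod_{Y<p\le2N}\Big(1-\frac{\X(p)}{p^{7/8-\eta}}\Big)^{-1}\Big\|_{2r}\\
&\ll N^{-\eta}s^{-A-2}(\log s)^C,
\end{align*}
where we bounded the primes up to $r$ trivially and used \eqref{Large} for the others. This is at most $\varepsilon_NN^{-\eta/2}/s$. By \eqref{Orth}, passing from the model to $\F$ changes the $2r$-th moment by $O((2N)^{2r}Q^{-1/2})$. Applying Markov's inequality at $\lceil N^3\rceil$ equally spaced points, we obtain
$$\pr_\F\big(\max_\alpha|B_N(\alpha)|>2\varepsilon_N\big)\ll N^{-r\eta/2}s^{-2r}+Q^{-1/4}.$$
If $r=\lfloor s\rfloor$, the first term is at most $N^{-3}e^{-2s}$. Otherwise $N^r\ge Q^{1/30}$, and it is at most $Q^{-1/(480\log s)}$.

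Suppose now that $N>Q^{1/10000}$. For both families, and every $\varepsilon>0$,
$$\ex_\F\Big|\sum_{n\le x}b_nf(n)\Big|^2\ll_\varepsilon(Qx)^\varepsilon\Big(1+\frac xQ\Big)x\max_n|b_n|^2.$$
This follows from orthogonality in case (C), and it is Heath-Brown's mean value estimate \cite[Corollary 3]{HB} in case (R). We apply it to $B_N(\alpha)^r$ with $r=10000$. With the divisor bound, this gives $\ex_\F|B_N(\alpha)|^{2r}\ll_\varepsilon Q^{-1+\varepsilon}$. Since $\varepsilon_N=Q^{-o(1)}$, a grid of $\lceil NQ^{1/10}\rceil$ points suffices, and the probability for this block is $O(Q^{-1/5})$.

Summing over $N$, the total probability is $\ll e^{-2s}+Q^{-1/(480\log s)}\log Q$. This is $o(e^{-s})$ by \eqref{Sizes}, which proves the proposition. \qed

\end{document}
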